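\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{OpenProblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Pois}{Pois}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large A Short Proof of the Gamarnik--Li Bounds\\ on the Max-Cut of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum cut of the Erd\H{o}s--R\'enyi graph with $n$ nodes and $\lfloor cn\rfloor$ edges. Gamarnik and Li showed that for large $c$ its size per node is $c/2+x\sqrt c$, with $x$ asymptotically between $0.47523$ and $0.55909$. Their proof is a long, computer assisted moment computation. The exact coefficient was later identified by Dembo, Montanari and Sen, using the Parisi formula.

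We give a short elementary proof which yields the smaller interval $[0.5393,\,0.5437]$. For the upper bound we replace edges by external fields and follow one exponential moment of the optimum. For the lower bound we construct a cut by an explicit local rule, which is analyzed by the central limit theorem and a first order Taylor expansion. Both arguments work directly on the graph. They need no large deviations estimates, no results on spin glasses and no numerical search.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Context and previous results}

A cut of a graph $G$ is a partition of its nodes into two parts, and its size is the number of edges joining the parts. Write $MC(G)$ for the largest size of a cut, and $\G(n,m)$ for a uniformly random simple graph with $n$ nodes and $m$ edges. Bayati, Gamarnik and Tetali~\cite{BGT} proved that for each $c>0$ there is a constant $\MC(c)$ such that
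\begin{equation}\label{eq:limit}
n^{-1}MC\big(\G(n,\lfloor cn\rfloor)\big)\to\MC(c)\qquad\text{in probability as }n\to\infty.
\end{equation}
Our subject is the behavior of $\MC(c)$ for large $c$. The symbols $o_c,O_c$ refer to $c\to\infty$, and $\varphi,\Phi$ denote the standard normal density and distribution function.

Coppersmith, Gamarnik, Hajiaghayi and Sorkin~\cite{CGHS} placed $(\MC(c)-c/2)/\sqrt c$ asymptotically in $[0.37613,0.58870]$. The main theorem of Gamarnik and Li~\cite{GL} is the improvement
\begin{equation}\label{eq:GL}
c/2+x_l\sqrt c+o_c(\sqrt c)\le \MC(c)\le c/2+x_u\sqrt c+o_c(\sqrt c).
\end{equation}
The constants are defined implicitly, as recalled in Section~\ref{sec:constants}, and are evaluated numerically in~\cite{GL} as $x_l=0.47523\ldots$ and $x_u=0.55909\ldots$. The proof computes the first two moments of the number of locally optimal cuts, which leads to multidimensional large deviations problems.

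Dembo, Montanari and Sen~\cite{DMS} then showed that the coefficient of $\sqrt c$ is $\mathsf P_*/\sqrt2$, where $\mathsf P_*$ is the ground state energy of the Sherrington--Kirkpatrick model. Numerically the coefficient is about $0.5396$. This gives a second route to \eqref{eq:GL}, through the Parisi formula~\cite{Guerra,Talagrand,AC} and the numerical solution of its variational problem.

Lower bounds have also been obtained from local algorithms, usually on regular graphs. In our normalization the Gaussian wave construction of Lyons~\cite{Lyons} gives $\sqrt2/\pi=0.450\ldots$, which is less than $x_l$. Hastings~\cite{Hastings} improves it by an unspecified amount. El Alaoui, Montanari and Sellke~\cite{EMS}, building on~\cite{Montanari}, reach $\mathsf P_*/\sqrt2$ with a message passing algorithm driven by the solution of the Parisi equation. They assume that the Parisi minimizer is strictly increasing; see the recent preprints~\cite{Chen,OpenAI} on this assumption.

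\subsection{Our contribution}

We prove \eqref{eq:GL} from first principles, with better and more explicit constants. Let
\begin{align}
x_-&=\frac{\sqrt2}{\pi}\int_0^1(1-t^2)^{-1/4}\,dt=\frac{\Gamma(3/4)}{\sqrt{2\pi}\,\Gamma(5/4)}=0.53935\ldots,\label{eq:xminus}\\
x_+&=\frac1{\sqrt2}\,\inf_{\mu>0}\left\{\frac\mu4+\frac{\log(2\Phi(\mu))}{\mu}\right\}<0.5437.\label{eq:xplus}
\end{align}
The last inequality follows by taking $\mu=0.8$.

\begin{theorem}\label{thm:main}
As $c\to\infty$,
\begin{equation}\label{eq:main}
c/2+x_-\sqrt c+o_c(\sqrt c)\le \MC(c)\le c/2+x_+\sqrt c+o_c(\sqrt c).
\end{equation}
Moreover $x_l<x_-$ and $x_+<x_u$. In particular, \eqref{eq:GL} holds.
\end{theorem}

For the upper bound we trade each random edge for two random external fields. Once no edges remain, the nodes can be optimized separately. The effect of a trade is controlled by the fraction $a$ of nodes on which all optimal configurations agree, and the inequality we need is $(1-a)^2\ge0$.

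Interpolation between edges and fields is due to Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}, following Guerra~\cite{Guerra}. Arguing directly with the set of optimal configurations comes from~\cite{BGT}. The resulting bound is the simplest one of the one-step replica symmetry breaking type, and we claim no novelty for its value: $\sqrt2\,x_+$ is the zero temperature Parisi functional of~\cite{AC}, minimized over constant order parameters. See~\cite{CLMS} for bounds of this type on regular graphs, and~\cite{Stojnic} for a similar use of exponential moments in Gaussian models.

For the lower bound each node computes, from its neighborhood, $N$ numbers which are nearly independent standard normal variables when $c$ is large. It then chooses its side essentially by the sign of their sum. Passing martingale increments along a tree and applying a central limit theorem is the scheme of~\cite{Montanari,EMS}. Our simplification is to use the Doob martingale of the sign of a Gaussian sum in place of the martingale given by the Parisi equation. All functions are then explicit, smooth and bounded, and the value of the cut can be read off from the arcsine formula. We have not found this choice, or the constant $x_-$, in the literature.

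Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of \eqref{eq:main}. With the numerical values of $x_l$ and $x_u$ quoted above, this already proves \eqref{eq:GL}. Section~\ref{sec:constants} serves only to check $x_l<x_-$ and $x_+<x_u$ from the exact definitions, so that nothing depends on the computations in~\cite{GL}. Section~\ref{sec:conclusion} closes with a question.

\section{Preliminary results. The Poisson multi-graph}\label{sec:prelim}

A \emph{random edge} is a pair $uv$ of independent uniform elements of $[n]=\{1,\dots,n\}$. Let $\G_n$ be the multi-graph formed by $\Pois(cn)$ independent random edges. For a multi-graph $G$ on $[n]$ with edge multiset $E$, put
\[
H(G)=\max_{\sigma\in\{\pm1\}^n}\Big(-\sum_{uv\in E}\sigma_u\sigma_v\Big)=2MC(G)-|E|.
\]
The following two facts are standard.

\begin{lemma}\label{lem:model}
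$\lim_n n^{-1}\E H(\G_n)=2\MC(c)-c$.
\end{lemma}

\begin{proof}
Take an infinite sequence of independent random edges. Its first $\Pois(cn)$ terms form $\G_n$, and its first $\lfloor cn\rfloor$ distinct non-loop edges form $\G(n,\lfloor cn\rfloor)$. The expected number of loops and repetitions among the first $\lfloor cn\rfloor$ terms is $O(1)$, so the two graphs differ in $O(\sqrt n)$ edges in expectation. One edge changes $H$ by at most $1$. Now apply \eqref{eq:limit} and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $c$ and $N$, and let $u,v$ be independent uniform nodes. Let $T,T'$ be independent Galton--Watson trees with offspring law $\Pois(2c)$. There is a coupling under which, with probability $1-o(1)$, the subgraph of $\G_n$ induced by the nodes within distance $N$ of $\{u,v\}$ is the disjoint union of $T$ and $T'$ truncated at depth $N$, with roots $u$ and $v$.
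\end{lemma}

\begin{proof}
The edge multiplicities in $\G_n$ are independent, $\Pois(2c/n)$ for a pair of distinct nodes and $\Pois(c/n)$ for a loop. Explore the graph breadth first from $u$ and $v$. While at most $J$ nodes have been found, each step can be coupled with a step of the branching process, with no additional edge among the nodes found, except with probability $O(J/n)$. The probability that the truncated trees have more than $J$ nodes tends to $0$ as $J\to\infty$. Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

We also use two identities for $K\sim\Pois(\nu)$ and a function $h$ of at most exponential growth. Both follow term by term from the Poisson weights:
\begin{equation}\label{eq:poisson}
\frac{d}{d\nu}\E h(K)=\E[h(K+1)-h(K)],\qquad \E[Kh(K)]=\nu\,\E h(K+1).
\end{equation}

\section{Upper bound. Replacing edges by fields}\label{sec:upper}

Let $Y_c$ be the difference of two independent $\Pois(c)$ variables.

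\begin{proposition}\label{prop:upper}
For all $n\ge1$, $c>0$ and $y>0$,
\[
\frac1n\log \E e^{yH(\G_n)}\le \log\E e^{y|Y_c|}-c(\cosh y-1).
\]
\end{proposition}

We first deduce the upper bound in \eqref{eq:main}. For any real $\mu$ and $y=\mu/\sqrt{2c}$ we have, as $c\to\infty$,
\[
c(\cosh y-1)\to\mu^2/4,\qquad \E e^{yY_c}=e^{2c(\cosh y-1)}\to e^{\mu^2/2}.
\]
Thus $Y_c/\sqrt{2c}$ converges in law to a standard normal variable $Z$, and each of its exponential moments stays bounded. By uniform integrability, $\E e^{y|Y_c|}\to\E e^{\mu|Z|}=2e^{\mu^2/2}\Phi(\mu)$. For $\mu>0$, Jensen's inequality, Proposition~\ref{prop:upper} and Lemma~\ref{lem:model} now give
\[
2\MC(c)-c\le\frac{\sqrt{2c}}{\mu}\left(\frac{\mu^2}4+\log(2\Phi(\mu))+o_c(1)\right).
\]
Divide by $2\sqrt c$, let $c\to\infty$, and take the infimum over $\mu$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
An edge $uv$ contributes the term $-\sigma_u\sigma_v$ to the objective. A \emph{random field} is a uniform pair $(u,s)\in[n]\times\{\pm1\}$, and it contributes the term $s\sigma_u$. For $t\in[0,1]$ consider a system of $\Pois(tcn)$ random edges and $\Pois(2(1-t)cn)$ random fields, all independent. Let $H_t$ be the maximum over $\sigma$ of the sum of their terms, and let $\psi(t)=\E e^{yH_t}$. At $t=1$ the system is $\G_n$. At $t=0$ the total fields at the nodes are independent copies of $Y_c$. Hence
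\[
\psi(1)=\E e^{yH(\G_n)},\qquad \psi(0)=\big(\E e^{y|Y_c|}\big)^n.
\]

Condition on the system at time $t$. Every term is $\pm1$, so all values of the objective have the same parity, and a non-optimal $\sigma$ has value at most $H_t-2$. Therefore adding one more term raises the maximum by $1$ if the term equals $+1$ at some optimal $\sigma$, and lowers it by $1$ otherwise.

Let $a_+$ and $a_-$ be the fractions of nodes which equal $+1$, respectively $-1$, in every optimal $\sigma$, and put $a=a_++a_-$. A new random field lowers the maximum with probability exactly $a/2$. A new random edge lowers it with probability at least $a_+^2+a_-^2\ge a^2/2$. Let $\Delta$ be the change of the maximum, and let $D_{\rm f}$ and $D_{\rm e}$ be the conditional expectations of $e^{y\Delta}-1$ in these two cases. Then
\[
D_{\rm f}=\cosh y-1+(1-a)\sinh y,\qquad D_{\rm e}\le\cosh y-1+(1-a^2)\sinh y,
\]
and so
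\[
D_{\rm e}-2D_{\rm f}\le-(\cosh y-1)-(1-a)^2\sinh y\le-(\cosh y-1).
\]
Since $|H_t|$ is at most the number of terms, the first identity in \eqref{eq:poisson} applies to both Poisson counts. It gives
\[
\psi'(t)=cn\,\E\big[e^{yH_t}(D_{\rm e}-2D_{\rm f})\big]\le-cn(\cosh y-1)\,\psi(t).
\]
Integrating $\psi'/\psi$ over $[0,1]$ completes the proof.
\end{proof}

\section{Lower bound. A local rule}\label{sec:lower}

Fix an integer $N\ge3$, and let $Z=(Z_1,\dots,Z_N)$ be a standard normal vector. A function $h$ on $\R^N$ is called odd if $h(-z)=-h(z)$.

\begin{proposition}\label{prop:lower}
Let $f_1,\dots,f_{N-1}:\R^N\to\R$ be bounded, continuous and odd. Suppose that $f_k$ depends only on the first $k$ coordinates, and that $f_1(Z),\dots,f_{N-1}(Z)$ are orthonormal in $L^2$. Let $F:\R^N\to[-1,1]$ be smooth and odd, with bounded first and second derivatives. Then
\begin{equation}\label{eq:lower}
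\liminf_{c\to\infty}\frac{\MC(c)-c/2}{\sqrt c}\ge\frac1{\sqrt2}\sum_{k=1}^{N-1}\E[\partial_{k+1}F(Z)]\;\E[F(Z)f_k(Z)].
\end{equation}
\end{proposition}

We first deduce the lower bound in \eqref{eq:main}. Let $S=Z_1+\dots+Z_N$, and for $0\le k\le N-1$ define
\[
M_k(z)=2\Phi\Big(\frac{z_1+\dots+z_k}{\sqrt{N-k}}\Big)-1,\qquad\text{so that}\qquad M_k(Z)=\E[\sgn S\mid Z_1,\dots,Z_k].
\]
Obtain $S'$ from $S$ by resampling the last $N-k$ summands. Centered jointly normal variables with correlation $\rho$ have signs with correlation $\frac2\pi\arcsin\rho$ (Sheppard's formula). Hence $\E M_k(Z)^2=\E[\sgn S\,\sgn S']=\frac2\pi\arcsin(k/N)$. Martingale increments are orthogonal, so their $L^2$ norms $\delta_k$ satisfy
\begin{equation}\label{eq:delta}
\delta_k^2=\E\big(M_k(Z)-M_{k-1}(Z)\big)^2=\frac2\pi\int_{(k-1)/N}^{k/N}\frac{dt}{\sqrt{1-t^2}}.
\end{equation}
Take
\[
F=M_{N-1},\qquad f_k=(M_k-M_{k-1})/\delta_k .
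\]
These functions satisfy the hypotheses of Proposition~\ref{prop:lower}, and $\E[F(Z)f_k(Z)]=\delta_k$. We have $\partial_NF=0$. For $j<N$, Gaussian integration by parts and symmetry give
\[
\E\,\partial_jF(Z)=\E[Z_jF(Z)]=\E[Z_j\sgn S]=\frac{\E|S|}{N}=\sqrt{\frac2{\pi N}}.
\]
By \eqref{eq:delta} and the Cauchy--Schwarz inequality on each interval $[(k-1)/N,k/N]$, the right-hand side of \eqref{eq:lower} is
\[
\frac1{\sqrt{\pi N}}\sum_{k=1}^{N-2}\delta_k\ge\frac{\sqrt2}{\pi}\int_0^{1-2/N}(1-t^2)^{-1/4}\,dt .
\]
The last expression tends to $x_-$ as $N\to\infty$, which is the required bound.

\medskip
We turn to Proposition~\ref{prop:lower}. Put $\eps=(2c)^{-1/2}$ and $f=(0,f_1,\dots,f_{N-1})$. Let $T$ be a locally finite tree with root $o$ and real labels $g_w$ on its nodes, and let $T_w$ be the subtree descending from $w$. Define $X(T)\in\R^N$ by
\begin{equation}\label{eq:recursion}
X(T)=(g_o,0,\dots,0)-\eps\sum_{w\text{ child of }o}f\big(X(T_w)\big).
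\end{equation}
Coordinate $k+1$ on the left involves only the first $k$ coordinates of the vectors $X(T_w)$. So \eqref{eq:recursion} defines the coordinates one after another, and $X(T)$ depends only on the nodes at depth less than $N$.

\begin{lemma}\label{lem:clt}
Let $T$ be a Galton--Watson tree with offspring law $\Pois(2c)$ and independent standard normal labels, and let $X=X(T)$. Then $X$ and $-X$ have the same law, and $X$ converges in law to $Z$ as $c\to\infty$.
\end{lemma}

\begin{proof}
Since $f$ is odd, negating all labels negates $X$. This proves the symmetry, and shows that $\E f(X)=0$. The sum in \eqref{eq:recursion} consists of $\Pois(\eps^{-2})$ independent copies of the bounded vector $f(X)$. Hence for fixed $\xi\in\R^N$,
\[
\E e^{i\xi\cdot X}=\exp\Big(-\frac{\xi_1^2}2+\eps^{-2}\,\E\big[e^{-i\eps\xi\cdot f(X)}-1\big]\Big)
=\exp\Big(-\frac{\xi_1^2}2-\frac12\E\big(\xi\cdot f(X)\big)^2+O_c(\eps)\Big).
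\]
We show by induction that $(X_1,\dots,X_k)$ converges in law to $(Z_1,\dots,Z_k)$. This is clear for $k=1$. Assume it for some $k<N$, and let $\xi$ be supported on the first $k+1$ coordinates. Then $\xi\cdot f$ is a bounded continuous function of the first $k$ coordinates, so
\[
\E(\xi\cdot f(X))^2\to\E(\xi\cdot f(Z))^2=\xi_2^2+\dots+\xi_{k+1}^2.
\]
Thus $\E e^{i\xi\cdot X}\to e^{-|\xi|^2/2}$, and L\'evy's continuity theorem gives the claim for $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Give the nodes of $\G_n$ independent standard normal labels. Let $B_v$ be the subgraph induced by the nodes within distance $N$ of $v$, rooted at $v$. Set $m_v=F(X(B_v))$ if $B_v$ is a tree, and $m_v=0$ otherwise. Given the labeled graph, choose $\sigma_v\in\{\pm1\}$ independently with means $m_v$. The expected number of loops is $c$, so
\[
\E H(\G_n)\ge-\E\sum_{uv\in E(\G_n)}m_um_v-c .
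\]
By the second identity in \eqref{eq:poisson}, the expectation of the sum equals $cn\,\E[m_um_v]$, where now $uv$ is an independent random edge and $m_u,m_v$ are computed in $\G_n+uv$.

By Lemma~\ref{lem:local}, with probability $1-o(1)$ this edge joins the roots of two independent Galton--Watson trees $T,T'$, up to depth $N$. Put $X=X(T)$ and $X'=X(T')$. When the joined tree is rooted at $u$, it is $T$ with one extra child of the root, whose subtree is $T'$. So \eqref{eq:recursion} gives
\[
m_u=F\big(X-\eps f(X')\big),\qquad\text{and likewise}\qquad m_v=F\big(X'-\eps f(X)\big).
\]
Letting $n\to\infty$ and using Lemma~\ref{lem:model}, we obtain
\[
2\MC(c)-c\ge-c\,\E\Big[F\big(X-\eps f(X')\big)\,F\big(X'-\eps f(X)\big)\Big].
\]
Expand both factors to first order in $\eps$. The remainders are uniformly $O_c(\eps^2)$ by the boundedness assumptions. Since $X$ and $X'$ are independent with the same law, the expectation equals
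\[
\big(\E F(X)\big)^2-2\eps\,\E[\nabla F(X)]\cdot\E[F(X)f(X)]+O_c(\eps^2).
\]
The first term vanishes, because $F$ is odd and $X$ is symmetric. The functions $\nabla F$ and $Ff$ are bounded and continuous, so Lemma~\ref{lem:clt} yields
\[
2\MC(c)-c\ge\sqrt{2c}\,\Big(\E[\nabla F(Z)]\cdot\E[F(Z)f(Z)]+o_c(1)\Big).
\]
Dividing by $2\sqrt c$ gives \eqref{eq:lower}.
\end{proof}

This completes the proof of \eqref{eq:main}.

\section{Comparison with the constants $x_l$ and $x_u$}\label{sec:constants}

Here we recall the exact definitions of the constants in \eqref{eq:GL} and prove the two remaining inequalities of Theorem~\ref{thm:main}. No random graphs are involved.

For $x\in[0.37613,0.58870]$, Gamarnik and Li set
\[
w(x)=-2x^2+\theta^2+\log\big(1+\erf(2x+\theta)\big),\qquad\text{where}\quad
\theta+\frac{e^{-(2x+\theta)^2}}{\sqrt\pi\,(1+\erf(2x+\theta))}=0,
\]
and $x_u$ is the zero of $w$ in this interval. Put $A=2\sqrt2\,x$, $\lambda=\sqrt2\,(2x+\theta)$ and $r=r(\lambda)=\varphi(\lambda)/\Phi(\lambda)$. The two relations become
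\begin{equation}\label{eq:w}
w(x)=-A^2/4+r^2/2+\log(2\Phi(\lambda)),\qquad \lambda+r=A.
\end{equation}
A normal variable with mean $\lambda$ and variance $1$, conditioned to be positive, has mean $\lambda+r$ and variance $1-\kappa$, where $\kappa=r(\lambda+r)=-r'(\lambda)$. Hence $0<\kappa<1$. In particular $r(\lambda)$ is decreasing and $\lambda+r(\lambda)$ is increasing.

\begin{lemma}
$x_+<x_u$.
\end{lemma}

\begin{proof}
At $x=x_u$ we have $A>1>r(0)$, so $\lambda>0$. Take $\mu=\lambda$ in \eqref{eq:xplus}. By \eqref{eq:w} and $w(x_u)=0$,
\[
\sqrt2\,x_+\le\frac{\lambda^2+(\lambda+r)^2-2r^2}{4\lambda}=\frac A2-\frac{r^2}{4\lambda}<\sqrt2\,x_u.\qedhere
\]
\end{proof}

The other constant is
\[
x_l=\sup\Big\{x\in[0.37613,x_u):\ \sup_{0<\beta<1/2}W(x,\beta)=2w(x)\Big\},
\]
with $W$ defined as follows. Put $\beta_+=\beta$, $\beta_-=1/2-\beta$, $t_+=t$, $t_-=x-t$, and let $P(\theta,a_1,a_2)=e^{\theta^2/2}\,\pr(Z_1+\theta+a_2\ge a_1|Z_2|)$. Then $W(x,\beta)$ is the value of
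\begin{equation}\label{eq:W}
\sum_\pm\Big[-2\beta_\pm\log\beta_\pm-\frac{t_\pm^2}{2\beta_\pm^2}+2\beta_\pm\log P\Big(\theta_\pm,\sqrt{\beta_\mp/\beta_\pm},\,t_\pm\beta_\pm^{-3/2}\Big)\Big]
\end{equation}
at its stationary point in $(t,\theta_+,\theta_-)$; see~\cite[Section 5]{GL}.

\begin{lemma}
$x_l\le 3/(4\sqrt2)=0.5303\ldots<x_-$.
\end{lemma}

\begin{proof}
It suffices to show that if $A\ge3/2$, then $W(x,\beta)>2w(x)$ for some $\beta$ near $1/4$. Substitute $\beta_\pm=(1\pm q)/4$, $b_\pm=\sqrt2\,t_\pm/\beta_\pm$ and $s_\pm=\sqrt{2\beta_\pm}\,\theta_\pm$. Let $\Psi_q(z)$ be the probability that two standard jointly normal variables with correlation $q$ are both at most $z$. Then \eqref{eq:W} becomes
\[
2\log2-\frac{q^2}2+O(q^4)+\sum_\pm L(\pm q,b_\pm,s_\pm),\qquad
L(q,b,s)=-\frac{b^2}4+\frac{s^2}2+\frac{1+q}2\log\Psi_q(b+s).
\]
The constraint $t_++t_-=x$ says that $b_\pm=A\pm(1\mp q)\tau$ for a free parameter $\tau$.

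Write $b=A+\alpha$ and $b+s=\lambda+h$. Mehler's expansion
\[
\Psi_q(z)=\Phi(z)^2+q\,\varphi(z)^2+\tfrac12q^2z^2\varphi(z)^2+O(q^3)
\]
shows that, up to terms of third order in $(q,\alpha,h)$,
\begin{align*}
L={}&w(x)-\log2+\Big(\log\Phi(\lambda)+\frac{r^2}2\Big)q+\Big(r-\frac A2\Big)\alpha\\
&+\frac{\alpha^2}4+\frac{1-\kappa}2h^2-\big(\alpha-r(1-\kappa)q\big)h+\frac{r^2(2+\lambda^2-r^2)}4q^2 .
\end{align*}
The second line has a nondegenerate minimum in $h$, with value
\[
-\frac{1+\kappa}{4(1-\kappa)}\alpha^2+r\alpha q+\frac{\kappa^2}4q^2.
\]
Insert $\alpha_\pm=\pm(1\mp q)\tau$ and add the two contributions. After $h_\pm$ are eliminated, the second order Taylor polynomial of \eqref{eq:W} is
\[
2w(x)-\frac{1-\kappa^2}2q^2+Aq\tau-\frac{1+\kappa}{2(1-\kappa)}\tau^2,
\]
which has a nondegenerate maximum in $\tau$. By the implicit function theorem, for small $q$ the stationary point of \eqref{eq:W} has $\tau,h_\pm=O(q)$, and
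\[
W\Big(x,\frac{1+q}4\Big)=2w(x)+\frac{1-\kappa}{2(1+\kappa)}\big(A^2-(1+\kappa)^2\big)q^2+O(q^3).
\]
Since $\kappa=rA$, the coefficient of $q^2$ is positive exactly when $A(1-r)>1$. Now $r(1)=0.287\ldots<1/3$. If $A\ge3/2$, then $A>1+r(1)$, so $\lambda>1$ and $r<1/3$. Thus $A(1-r)>1$, as required.
\end{proof}

\begin{remark}
The equation $A(1-r)=1$ holds at $x\approx0.4753$, close to the value of $x_l$ computed in~\cite{GL}. Multiplied by $\sqrt2$, this is the critical energy $0.672$ found by Bray and Moore~\cite{BM} in their study of metastable states.
\end{remark}

\section{Conclusions and further questions}\label{sec:conclusion}

Two elementary arguments confine the coefficient of $\sqrt c$ to an interval of length less than $0.005$, whereas the interval in \eqref{eq:GL} has length about $0.084$. They do not recover the exact coefficient of~\cite{DMS}, although $x_-$ is only about $0.0003$ below its numerical value. Proposition~\ref{prop:lower} allows other choices of $F$ and $f_k$, and the fields in Proposition~\ref{prop:upper} are the simplest possible. This suggests the following question.

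\begin{OpenProblem}
Can Propositions~\ref{prop:upper} and~\ref{prop:lower} be refined to give matching bounds, by an argument of comparable length?
\end{OpenProblem}

\end{document}
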